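\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ini}{{\rm in}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Proj}{{\rm Proj}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{SAGBI bases and invariants of connected groups}
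\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nontrivial connected complex reductive group has a faithful matrix representation whose ring of invariants has no finite SAGBI basis, for any term order. For $\SL_2$ one can take binary forms of any degree $d\ge 7$, in suitable coordinates. We also treat binary forms in their usual coefficients: the invariants have a finite SAGBI basis for the lexicographic or the reverse lexicographic order if and only if $d\le 6$. The finite cases are verified in an appendix.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a subalgebra of a polynomial ring $\bC[z_0,\dots,z_N]$, and fix a term order. The leading monomials of the elements of $R$ span the initial algebra $\ini(R)$. A subset of $R$ whose leading monomials generate $\ini(R)$ is called a SAGBI basis (\cite{KM89, RS90}). A finite SAGBI basis gives a membership algorithm for $R$ and a toric degeneration of $R$. It need not exist even if $R$ is finitely generated, and deciding when it exists is a basic problem of the theory (see \cite[Chapter 11]{Stu96}, \cite{Kur21}).

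For rings of invariants, the first negative example was the alternating group $A_3$, found by G\"obel \cite{Gob95}. Kuroda \cite{Kur02}, Reichstein \cite{Rei03} and Thi\'ery--Thomass\'e \cite{TT04} then proved that the invariants of a permutation group have no finite SAGBI basis, for any term order, unless the group is generated by transpositions. The classical examples with a connected group behave better. Diagonal tori have monomial invariants, and the maximal minors of a generic matrix form a SAGBI basis for a diagonal term order (\cite[Section 3.2]{Stu93}). This leads to the following question. As far as we know it goes back to Sturmfels; see \cite{Stu93, ST99} for the context.

\begin{ques}\label{ques-main}
Let $G\subset \GL_{N+1}(\bC)$ be a connected reductive group. Does $\bC[z_0,\dots,z_N]^G$ have a finite SAGBI basis, at least for a suitable term order?
\end{ques}

Our first result is that the answer is negative, and that no restriction on the isomorphism type of $G\neq 1$ repairs it.

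\begin{thm}\label{thm-main}
In each of the following cases $V$ has a basis such that, in the dual coordinates, $\bC[V]^G$ has no finite SAGBI basis for any term order.
\begin{enumerate}[(i)]
\item $G=\SL_2$, and $V$ is the space of binary forms of degree $d\ge 7$.
\item $G=\bC^*$, and $V=\bC^4$ with weights $-3,-1,1,3$.
\item $G$ is any nontrivial connected reductive group, and $V$ is a suitable faithful representation.
\end{enumerate}
If $G$ is connected reductive and $\dim V\le 3$, then a finite SAGBI basis exists for every basis and every term order.
\end{thm}

We do not know of an earlier example of a connected reductive group for which all term orders fail.

The bases in Theorem \ref{thm-main} do not consist of weight vectors, so we also study binary forms in their usual coordinates
\[
f=a_0x^d+a_1x^{d-1}y+\dots+a_dy^d .
\]
Let $\cI_d\subset \bC[a_0,\dots,a_d]$ be the ring of $\SL_2$-invariants. Let $\cS_d\supset\cI_d$ be the ring of seminvariants, that is, of invariants of the substitutions $x\mapsto x+\epsilon y$. It is isomorphic to the ring of covariants.

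\begin{defn}
A term order on $\bC[a_0,\dots,a_d]$ is convex if $a_{i-1}a_{i+1}\succ a_i^2$ for all $0<i<d$. It is concave if $a_{i-1}a_{i+1}\prec a_i^2$ for all $0<i<d$.
\end{defn}

By the lexicographic and the (graded) reverse lexicographic order we mean those with $a_0\prec\dots\prec a_d$ or with $a_0\succ\dots\succ a_d$. The lexicographic orders are convex, and the reverse lexicographic orders are concave.

\begin{thm}\label{thm-binary}
\begin{enumerate}[(i)]
\item If $d\ge 7$, then neither $\cI_d$ nor $\cS_d$ has a finite SAGBI basis for any convex or concave term order.
\item For the lexicographic and for the reverse lexicographic order, $\cI_d$ has a finite SAGBI basis if and only if $d\le 6$.
\item For the reverse lexicographic order with $a_0\prec\dots\prec a_d$, the ring $\cS_d$ has a finite SAGBI basis if and only if $d\le 4$.
\end{enumerate}
\end{thm}

Orders of reverse lexicographic type in $a_0$ were used by Bigatti and Robbiano \cite{BR22} to compute seminvariants by saturation. Part (iii) shows that, for the order named there, a SAGBI computation has to be truncated as soon as $d\ge5$.

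The combinatorial part of our proofs comes from the papers on permutation groups cited above: a symmetry that exchanges two pairs of variables confines the leading exponents to an irrational half-space. The new step is to find such a symmetry for a connected group. A term order singles out a point of the GIT quotient, and finite generation passes to the completed local ring at that point. If the stabilizer there acts as an involution in general position, we construct formal coordinates in which the valuation is still monomial and the involution exchanges two pairs of variables.

\begin{rem}
We do not decide whether every representation admits \emph{some} basis and some term order with a finite SAGBI basis. In Theorem \ref{thm-main}.(ii) a basis of weight vectors clearly has this property.
\end{rem}

Section \ref{sec-prel} collects facts on monoids and slices. Section \ref{sec-inv} contains the local obstruction. Theorem \ref{thm-main} is proved in Section \ref{sec-all}, and the negative statements of Theorem \ref{thm-binary} in Section \ref{sec-binary}. The appendix treats binary forms of small degree.

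\section{Preliminaries}\label{sec-prel}

\subsection{Monoids of leading exponents}

All subalgebras $R\subset\bC[z_0,\dots,z_N]$ below are graded. We write $\ini(F)$ for the leading monomial of $F$, and $P(R)\subset\bN^{N+1}$ for the monoid of exponents of the monomials $\ini(F)$, $F\in R\setminus 0$. It suffices to use homogeneous $F$. A finite SAGBI basis exists exactly when $P(R)$ is finitely generated. The number of elements of degree $m$ in $P(R)$ is $\dim R_m$.

By Gordan's lemma, a submonoid $P\subset\bN^r$ is finitely generated if and only if its convex cone is spanned by finitely many elements of $P$. In that case the cone is closed, each of its rational points has a positive multiple in $P$, and the intersection of $P$ with any subgroup of $\bZ^r$ is finitely generated. In particular, $R$ has a finite SAGBI basis if and only if a Veronese subring of $R$ has one.

We call a real vector \emph{generic} if its entries are linearly independent over $\bQ$. A generic $w\in\bR_{>0}^{N+1}$ defines a term order, in which the leading monomial is the one of largest weight. The next lemma is standard.

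\begin{lem}\label{lem-weight}
On any finite set of monomials, a term order agrees with the order defined by some generic $w$. If a homogeneous SAGBI basis of $R$ for one term order has the same leading monomials for a second term order, then the two orders give the same monoid $P(R)$.
\end{lem}
\begin{proof}
Finitely many comparisons in a term order are realized by a positive weight (see the proof of \cite[Proposition 1.11]{Stu96}), which we can perturb. In the second statement, the first monoid is contained in the second, and both have the same number of elements in each degree.
\end{proof}

So, to rule out finite SAGBI bases, it suffices to consider generic weights. For convex or concave term orders, it suffices to consider generic weights that form a strictly convex or strictly concave sequence.

The half-space argument of \cite{Kur02, Rei03, TT04} will be used in the following form.

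\begin{lem}\label{lem-half}
Let $w\in\bR^r$ be generic, and let $Q\subset\bZ^r$ be a monoid with $w\cdot\beta\ge0$ for all $\beta\in Q$. Suppose that there is a subgroup $\Lambda\subset\bZ^r$ of rank two such that every nonzero element of $\Lambda$ has a nonzero rational multiple in $Q$. Then $Q$ is not finitely generated.
\end{lem}
\begin{proof}
Every nonzero $\beta\in Q$ has $w\cdot\beta>0$. If $Q$ is finitely generated, there is therefore $c>0$ with $w\cdot\beta\ge c|\beta|$ on $Q$. Hence $|w\cdot\beta|\ge c|\beta|$ on $\Lambda$, and so on the real plane spanned by $\Lambda$. But a linear form on a plane has a nonzero kernel.
\end{proof}

The following fact about rational curves is known (compare \cite{IW20}).

\begin{lem}\label{lem-dim2}
If $R$ is finitely generated, normal and of dimension at most two, then $P(R)$ is finitely generated for every term order.
\end{lem}
\begin{proof}
If $\dim R\le1$, the degree embeds $P(R)$ in $\bN$. If $\dim R=2$, then $\Proj R\cong\bP^1$ by L\"uroth's theorem, and a Veronese subring of $R$ has the form $\bigoplus_m H^0(\bP^1,\cO(mk))$. Up to sign, the leading exponent is a nontrivial valuation on $\bC(\bP^1)$, so it is equivalent to the order of vanishing at a point. The orders $0,\dots,mk$ that occur in degree $m$ are all attained by products of sections of degree one.
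\end{proof}

\subsection{Slices and local value monoids}\label{sec-slice}

Let $G$ be a connected reductive group with Lie algebra $\fg$, and let $V$ be a representation of dimension $N+1$. Let $X=\bP(V)$ be the space of lines, and set $R=\bC[V]^G$ and $Y=\Proj R$. A point $p=[v]\in X$ is \emph{stable} if its stabilizer $G_p$ is finite and there is a homogeneous $s\in R$ of positive degree such that $s(v)\ne0$ and $Gp$ is closed in $\{s\neq0\}$.

Fix a stable point $p$, with image $q\in Y$, and put $n=N-\dim G$. We identify the normal space $N_p=T_pX/T_p(Gp)$ with $V/(\bC v+\fg v)$. Let
\[
O=\{\varphi\in\widehat\cO_{X,p}\;;\ \fg\varphi=0\}.
\]
If $L\ni p$ is a smooth subvariety with $T_pL$ complementary to $T_p(Gp)$, then $G\times L\to X$ is \'etale at $(1,p)$. So restriction gives an isomorphism $O\cong\widehat\cO_{L,p}$, and $O$ is a power series ring with tangent space $N_p$. Luna's slice theorem \cite{Lun73} provides such an $L$ which is $G_p$-stable and for which $L/G_p\to Y$ is \'etale. Therefore
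\begin{equation}\label{eq-Luna}
\widehat\cO_{Y,q}=O^{G_p}.
\end{equation}

Now let $v_0,\dots,v_N$ be a basis of $V$ with $p=[v_0]$, let $z_0,\dots,z_N$ be the dual coordinates, and let $w$ be generic with $w_0>\dots>w_N$. Put
\[
y_i=z_i/z_0,\qquad u_i=w_0-w_i,\qquad \nu\Big(\sum c_\alpha y^\alpha\Big)=\min\{u\cdot\alpha\;;\ c_\alpha\ne0\}.
\]
Then $0<u_1<\dots<u_N$, the vector $u$ is generic, and $\nu$ is a monomial valuation on $\widehat\cO_{X,p}$. For a subring $A$, we write $\nu(A)$ for the monoid of values of its nonzero elements.

\begin{lem}\label{lem-local}
Assume that the images of $v_1,\dots,v_n$ form a basis of $N_p$.
\begin{enumerate}[(i)]
\item There are coordinates $t_1,\dots,t_n$ of $O$, with differentials dual to this basis, in which $\nu|_O$ is monomial with weights $u_1,\dots,u_n$.
\item If $P(R)$ is finitely generated, then so is $\nu(O^{G_p})$.
\end{enumerate}
\end{lem}
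\begin{proof}
(i) Take $L=\{y_{n+1}=\dots=y_N=0\}$, and let $t_i\in O$ restrict to $y_i$ on $L$. Then $t_i-y_i\in(y_{n+1},\dots,y_N)$, so $\nu(t_i)=u_i$. Distinct monomials in the $t_i$ have distinct values. Hence $\nu$ is monomial in these coordinates.

(ii) Let $e=\deg s$. Every element of $\cO_{Y,q}$ is of the form $F/H$, where $F,H\in R$ have the same degree and $H(v_0)\ne0$. After multiplying both by $H^{e-1}$, this degree is divisible by $e$. Conversely, every homogeneous $F$ of degree divisible by $e$ occurs, with $H$ a power of $s$. If $\ini(F)=z^\alpha$, then
\begin{equation}\label{eq-value}
\nu(F/H)=u_1\alpha_1+\dots+u_N\alpha_N .
\end{equation}
So $\nu(\cO_{Y,q})$ is a homomorphic image of the monoid of a Veronese subring of $R$, and it is finitely generated. The value of a nonzero series does not change when we add terms of sufficiently high order. Thus $\nu(\cO_{Y,q})=\nu(O^{G_p})$ by \eqref{eq-Luna}.
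\end{proof}

\section{Involutions and monomial valuations}\label{sec-inv}

In this section $O=\bC[[t_1,\dots,t_n]]$ with $n\ge4$ and maximal ideal $\fm$, and $\nu$ is the monomial valuation with generic weights $0<u_1<\dots<u_n$. The ideals $I_i=(t_{i+1},\dots,t_n)$ define a flag of formal submanifolds $M_i$. We denote their tangent spaces by $F_i$. Let $\sigma$ be an involution of the $\bC$-algebra $O$ such that
\begin{equation}\label{eq-general}
F_1\cap\sigma F_{n-1}=0,\qquad F_2\cap\sigma F_{n-2}=0 .
\end{equation}

\begin{lem}\label{lem-coord}
There are coordinates $x_1,\dots,x_n$ of $O$ such that
\begin{enumerate}[(i)]
\item $I_i=(x_{i+1},\dots,x_n)$ for all $i$;
\item $\sigma x_1=x_n$ and $\sigma x_2=x_{n-1}$;
\item the ideal $J=(x_3,\dots,x_{n-2})$ is $\sigma$-stable.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-general}, the function $t_n$ restricts to a coordinate on $\sigma M_1$, and $t_{n-1},t_n$ restrict to coordinates on $\sigma M_2$. So we can choose power series $g$ and $g_j$ without constant term, and set
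\[
x_n=t_n,\qquad x_{n-1}=t_{n-1}-g(t_n),\qquad x_j=t_j-g_j(x_{n-1},x_n)\quad(3\le j\le n-2),
\]
so that $x_{n-1}$ vanishes on $\sigma M_1$ and $x_3,\dots,x_{n-2}$ vanish on $\sigma M_2$. Then (i) holds for $i\ge2$. Define $x_1,x_2$ by (ii). They restrict to coordinates on $M_2$, and $x_2$ vanishes on $M_1$. So $x_1,\dots,x_n$ are coordinates, and (i) holds for all $i$.

It remains to arrange (iii). As $x_{n-1},x_n$ vanish on $M_2$, the functions $x_1,x_2$ vanish on $\sigma M_2$. Thus $\sigma I_2=(x_1,\dots,x_{n-2})$, and
\[
I:=I_2\cap\sigma I_2=J+K,\qquad\text{where } K=(x_1,x_2)\cdot(x_{n-1},x_n).
\]
Both $I$ and $K$ are $\sigma$-stable, and the classes of $x_3,\dots,x_{n-2}$ form a basis of $I/(\fm I+K)$. Lift an eigenbasis of this space to eigenvectors $h_3,\dots,h_{n-2}\in I$ of $\sigma$. They generate a $\sigma$-stable ideal $J'$, and $I=J'+K$ by Nakayama's lemma.

For $3\le j\le n-2$, write $x_j=x_j'+k_j$ with $x_j'\in J'$ and $k_j\in K$. Since $K\subset\fm^2$, the $x'_j$ have independent differentials. A matrix expressing them through the $h_j$ is therefore invertible, so they generate $J'$. Since $K\subset(x_{n-1},x_n)$, replacing $x_j$ by $x'_j$ preserves (i).
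\end{proof}

\begin{prop}\label{prop-inv}
The monoid $\nu(O^\sigma)$ is not finitely generated.
\end{prop}
\begin{proof}
Use the coordinates of Lemma \ref{lem-coord}. By (i), $x_i$ is a unit times $t_i$ plus an element of $I_i$. So $\nu(x_i)=u_i$, and $\nu$ is monomial in $x_1,\dots,x_n$. This identifies $\nu(O^\sigma)$ with a monoid $P\subset\bN^n$. Let $P_0$ consist of the elements of $P$ supported on $\{1,2,n-1,n\}$, and let $Q\subset\bZ^2$ be the image of $P_0$ under
\[
\alpha\mapsto(\alpha_1-\alpha_n,\ \alpha_2-\alpha_{n-1}).
\]
If $P$ is finitely generated, then so are $P_0$ and $Q$.

Let $\tau$ be the permutation $(1,\,n)(2,\,n-1)$. On $O/J=\bC[[x_1,x_2,x_{n-1},x_n]]$ the involution $\sigma$ acts by $\tau$. So if $\varphi\in O^\sigma$ has lowest monomial $x^\alpha$ with $\alpha\in P_0$, then $x^{\tau\alpha}$ also occurs in $\varphi$. This gives
\[
0\le u\cdot(\tau\alpha-\alpha)=(u_n-u_1)(\alpha_1-\alpha_n)+(u_{n-1}-u_2)(\alpha_2-\alpha_{n-1}).
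\]
On the other hand, $x^\alpha+x^{\tau\alpha}$ is invariant for every $\alpha$ supported on $\{1,2,n-1,n\}$. Hence $Q\cup(-Q)=\bZ^2$. By Lemma \ref{lem-half}, $Q$ is not finitely generated.
\end{proof}

\section{Invariant rings for which every term order fails}\label{sec-all}

\subsection{Bases contained in an orbit}

\begin{thm}\label{thm-criterion}
Let $G$ be connected reductive, and let $v\in V$ satisfy the following conditions.
\begin{enumerate}[(a)]
\item The orbit $Gv$ spans $V$, and $p=[v]$ is stable.
\item $G_p$ acts on $N_p$ through a group $\{1,\sigma\}$ of order two, and both eigenspaces $N_\pm$ of $\sigma$ have dimension at least two.
\end{enumerate}
Then for general $(h_0,\dots,h_N)\in G^{N+1}$ the vectors $v_i=h_iv$ form a basis of $V$. In the dual coordinates, $\bC[V]^G$ has no finite SAGBI basis for any term order.
\end{thm}
\begin{proof}
By (a), general $v_i$ form a basis. By Lemma \ref{lem-weight} we need only consider generic weights $w$. The entries of $w$ can be ordered in finitely many ways, and $G^{N+1}$ is irreducible. So it suffices to find a nonempty open subset of $G^{N+1}$ that works for all $w$ with $w_0>\dots>w_N$. Translating by $h_0^{-1}$, we may assume $v_0=v$.

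Let $\bar v_i$ be the image of $v_i$ in $N_p$. We impose the open conditions that each of the three lists
\[
(\bar v_1,\dots,\bar v_n),\qquad(\bar v_1,\sigma\bar v_1,\dots,\sigma\bar v_{n-1}),\qquad(\bar v_1,\bar v_2,\sigma\bar v_1,\dots,\sigma\bar v_{n-2})
\]
is a basis of $N_p$. Let us check that each condition can be met. The image of $Gv$ spans $N_p$, so its projections span $N_+$ and $N_-$. For general $h_1,h_2$, the components of $\bar v_1,\bar v_2$ in $N_+$ are therefore independent, and so are their components in $N_-$. This means that $\bar v_1,\bar v_2,\sigma\bar v_1,\sigma\bar v_2$ are independent. Each list can then be completed to a basis by choosing the remaining $v_i$ in $Gv$. By irreducibility, the three conditions hold together on a nonempty open set.

The first condition is the hypothesis of Lemma \ref{lem-local}. In the coordinates of that lemma $F_i$ is spanned by $\bar v_1,\dots,\bar v_i$, so the other two conditions give \eqref{eq-general}. An automorphism of $O$ of finite order that is trivial on the tangent space is trivial. Hence $G_p$ acts on $O$ through a single involution $\sigma$. By Proposition \ref{prop-inv}, the monoid $\nu(O^{G_p})$ is not finitely generated, and Lemma \ref{lem-local}.(ii) completes the proof.
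\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(i)]
Put $m=\lfloor d/2\rfloor$. For small real $\epsilon>0$, let
\[
v=x^{d-2m}(y^2-\epsilon^2x^2)\prod_{j=1}^{m-1}(y^2-j^2x^2).
\]
The roots are distinct, so $[v]$ is stable. The orbit spans $V$ because $V$ is irreducible.

The stabilizer of $[v]$ in $\PGL_2$ preserves the circle $\bP^1(\bR)$. So it embeds in the dihedral group of the cyclically ordered set of roots, and it contains the reflection $\sigma\colon y\mapsto-y$. If it were larger than $\{1,\sigma\}$, it would contain a nontrivial rotation. Then every value of the cross-ratio
\[
\frac{(p_3-p_2)(p_4-p_1)}{(p_3-p_1)(p_4-p_2)}
\]
on quadruples of consecutive roots would be taken at least twice. As $\epsilon\to0$, this cross-ratio tends to $0$ for the quadruple with middle pair $\pm\epsilon$, and to a nonzero limit for all other quadruples. So the stabilizer is $\{1,\sigma\}$ for small $\epsilon$.

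The forms that are even, respectively odd, in $y$ make up spaces of dimension $m+1$ and $d-m$. The four-dimensional space $\bC v+\fg v$ is spanned by the even forms $x\partial_xv$, $y\partial_yv$ and the odd forms $x\partial_yv$, $y\partial_xv$. Thus $\dim N_+=m-1$ and $\dim N_-=d-m-2$. Both are at least two if $d\ge7$, and Theorem \ref{thm-criterion} applies.
\end{proof}

\subsection{The multiplicative group}

The hypotheses of Theorem \ref{thm-criterion} cannot hold for an abelian group. For $\bC^*$ we compute the polygon of leading exponents instead, using a curve that passes twice through the center of the valuation. A nodal plane cubic is used in the same way in \cite{DHKRS17} and \cite[Section 6]{LXZ22}.

\begin{proof}[Proof of Theorem \ref{thm-main}.(ii)]
Let $a_0,\dots,a_3$ be the coordinates corresponding to the weights $-3,-1,1,3$. The invariants
\[
A=a_0a_3,\qquad B=a_1a_2,\qquad C=a_0a_2^3,\qquad D=a_1^3a_3
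\]
generate $R$, with the single relation $AB^3=CD$. So $R$ has Hilbert series
\[
\frac{1+T^4}{(1-T^2)^2(1-T^4)},
\]
and $\dim R_{2m}\sim m^2/2$.

Choose distinct positive numbers $\lambda_0,\dots,\lambda_3$ and take the basis $v_j=(1,\lambda_j,\lambda_j^2,\lambda_j^3)$. In the dual coordinates, $a_k=\sum_j\lambda_j^kz_j$. Let $w$ be a generic weight. After renumbering the $\lambda_j$, we have $w_0>\dots>w_3$.

The points $[v_j]$ lie in one stable orbit, which is an open subset of the twisted cubic. Its stabilizer $\{\pm1\}$ acts trivially on $X$. The tangent line at $[v_0]$ and the points $[v_1],[v_2]$ span $X$, by the confluent Vandermonde determinant. So Lemma \ref{lem-local} and \eqref{eq-Luna} show that $\nu$ is monomial on $\widehat\cO_{Y,q}=\bC[[t_1,t_2]]$, with weights $u_1<u_2$. By \eqref{eq-value}, every nonzero $F\in R_{2m}$ has
\[
\ini(F)=z_0^{2m-i-j}z_1^iz_2^j,\qquad \nu(F/A^m)=iu_1+ju_2
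\]
for some $i,j$. Put $\theta=u_2/u_1$, an irrational number greater than one.

\medskip
\noindent\emph{Step 1: invariants that do not vanish on the line $\ell=\{z_2=z_3=0\}$.}
Let $F$ be such an invariant, and put $c=iu_1+ju_2$. The restriction $F|_\ell$ vanishes at $[v_0]$ to order at least $c/u_1$. Each monomial in $t_1,t_2$ that occurs in $F/A^m$ has degree at least $c/u_2$. Since $[v_1]$ also maps to $q$, the form $F|_\ell$ vanishes at $[v_1]$ to order at least $c/u_2$. As $F|_\ell$ has degree $2m$, we get
\begin{equation}\label{eq-triangle}
i+\theta j\le\frac{2\theta}{1+\theta}\,m .
\end{equation}

\noindent\emph{Step 2: the ideal of $\ell$ in $R$.}
Put $\mu_{ij}=(\lambda_i-\lambda_j)^2z_iz_j$. With sums over $i<j$, we have
\begin{gather*}
H_0:=a_0a_2-a_1^2=\sum\mu_{ij},\qquad H_1:=a_0a_3-a_1a_2=\sum(\lambda_i+\lambda_j)\mu_{ij},\\
H_2:=a_1a_3-a_2^2=\sum\lambda_i\lambda_j\mu_{ij}.
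\end{gather*}
Consider the invariant $\Phi=(\lambda_0+\lambda_1)^2H_0H_2-\lambda_0\lambda_1H_1^2\in R_4$. The coefficient of $\mu_{01}^2$ in $\Phi$ is zero, and that of $\mu_{01}\mu_{02}$ is
\[
\lambda_0(\lambda_0+\lambda_1)(\lambda_0-\lambda_1)(\lambda_2-\lambda_1)\neq0 .
\]
Moreover $\Phi$ has degree at most two in each variable. So $\Phi$ vanishes on $\ell$, and $\ini(\Phi)=z_0^2z_1z_2$.

We claim that $\Phi$ generates the ideal $I\subset R$ of invariants vanishing on $\ell$. In the coordinate $z=z_1/z_0$ on $\ell$, the form $a_k$ vanishes at $z=-\kappa^k$, where $\kappa=\lambda_0/\lambda_1$. These four points are distinct. The function $C/B^2=a_0a_2/a_1^2$ has only the simple zeros $-1$ and $-\kappa^2$. The function $D/B^2=a_1a_3/a_2^2$ is finite at the first of them and has a pole at the second. So these two functions generate $\bC(\ell)$. Also $A$ and $B$ have no common zero on $\ell$. Hence the even part of $\bC[z_0,z_1]$ is finite and birational over $R/I$, and $\dim(R/I)_{2m}=2m+O(1)$.

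By the Hilbert series, $\dim(R/(\Phi))_{2m}=2m$ for $m\ge1$. So the module $I/(\Phi)$ has dimension at most one. It is contained in the two-dimensional complete intersection $R/(\Phi)$, which is unmixed. Therefore it is zero.

\medskip
\noindent\emph{Step 3: the polygon.}
Every nonzero homogeneous invariant is a power of $\Phi$ times an invariant that satisfies \eqref{eq-triangle}. So all points $(i/m,j/m)$ lie in the convex quadrilateral $\Pi$ with vertices
\[
(0,0),\qquad\Big(\frac{2\theta}{1+\theta},0\Big),\qquad\Big(\frac12,\frac12\Big),\qquad\Big(0,\frac{2}{1+\theta}\Big).
\]
Its area is $1/2$. If $P(R)$ were finitely generated, the convex hull of the points $(i/m,j/m)$ would be a rational polygon inside $\Pi$. Its area would be at least $1/2$, because $\dim R_{2m}\sim m^2/2$. So it would equal $\Pi$. This is impossible, since $\theta$ is irrational.
\end{proof}

\subsection{Arbitrary groups}

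\begin{proof}[End of the proof of Theorem \ref{thm-main}]
For representations $V$ and $W$, the ring $\bC[V]^G$ is the part of $\bC[V\oplus W]^G$ of degree zero in $W$. Its monoid is the intersection of the monoid of $\bC[V\oplus W]^G$ with a coordinate subgroup. So adding a faithful summand $W$, with any basis, preserves the conclusion, and we may replace $G$ by a quotient. A nontrivial torus has $\bC^*$ as a quotient and is covered by (ii). Thus we may assume that $G\ne1$ has trivial center.

Let $H\subset G$ be a subgroup of order two. It is not central, hence not normal. So it acts nontrivially on the affine variety $G/H$, and it fixes the base point $o$. Choose a nonzero $\varphi\in\bC[G/H]$ that is odd under $H$. Then $\varphi(o)=0$. Let $M\subset\bC[G/H]$ be a finite-dimensional $G$-submodule that contains a system of algebra generators and the functions $1,\varphi^2,\varphi^3,\varphi^4,\varphi^5$. Put $V=M^*$, and let $v\in V$ be evaluation at $o$.

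The orbit $Gv$ spans $V$, because $M$ consists of functions on $G/H$. It is a closed copy of $G/H$ in the affine hyperplane on which the invariant linear form $1\in M$ takes the value one. So $p=[v]$ is stable, with $G_p=H$. The dual of $N_p$ is $M\cap\fm_o^2$. This space contains the even functions $\varphi^2,\varphi^4$ and the odd functions $\varphi^3,\varphi^5$. Theorem \ref{thm-criterion} now gives (iii).

Finally, let $\dim V\le3$. Either $G$ acts trivially, or $\bC[V]^G$ is normal of dimension at most two and Lemma \ref{lem-dim2} applies.
\end{proof}

\section{Binary forms in the usual coordinates}\label{sec-binary}

We use the following classical facts (see \cite{Ell13, KR84}). The ring $\cS_d$ is graded by the degree $g=\sum\alpha_k$ and by the isobaric weight $\sum k\alpha_k$ of a monomial $a^\alpha$. The invariants are the seminvariants whose monomials satisfy $\sum k\alpha_k=dg/2$. So $P(\cI_d)$ is the intersection of $P(\cS_d)$ with a subgroup, and in Theorem \ref{thm-binary}.(i) it suffices to treat $\cI_d$.

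Let $\tau$ be the permutation $a_k\leftrightarrow a_{d-k}$, which is induced by $x\leftrightarrow y$. A homogeneous invariant satisfies $\tau F=\pm F$. Hence
\begin{equation}\label{eq-tau}
a^\alpha\succeq a^{\tau\alpha}\qquad\text{for all }\alpha\in P(\cI_d).
\end{equation}
Fix a generic weight $w$. By \eqref{eq-tau}, it is nonnegative on the monoid
\[
Q=\{\alpha-\tau\alpha\;;\ \alpha\in P(\cI_d)\}.
\]
To prove Theorem \ref{thm-binary}.(i), we will find a lattice $\Lambda$ as in Lemma \ref{lem-half} whenever $d\ge7$ and $w$ is strictly convex or strictly concave.

\subsection{Convex orders}\label{sec-convex}

Let $w$ be strictly convex and $d\ge5$. Every invariant $F$ is killed by
\[
\Omega=\sum_{k=1}^d(d-k+1)\,a_{k-1}\frac{\partial}{\partial a_k}.
\]
The $k$-th summand changes the $w$-weight by $w_{k-1}-w_k$, which is strictly largest for $k=1$. If $a_1$ divided $\ini(F)$, the monomial $a_0\ini(F)/a_1$ could not cancel in $\Omega F$. So $a_1$ does not divide $\ini(F)$. By the same argument with $x$ and $y$ exchanged, neither does $a_{d-1}$.

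Consider the affine space
\[
L=\{a_0=a_d=1,\ a_1=a_{d-1}=0\}\subset\bP(V)
\]
through the stable point $p=[x^d+y^d]$. Adding an affine function of $k$ to $w_k$ does not change the leading monomials of homogeneous invariants. So we give the coordinate $a_k$ of $L$ the value
\[
u_k=\frac{d-k}{d}\,w_0+\frac kd\,w_d-w_k .
\]
The sequence $u_k$ is strictly concave with $u_0=u_d=0$, and $(u_2,\dots,u_{d-2})$ is positive and generic. For a homogeneous invariant $F$, the monomial $\ini(F)$ is the monomial of lowest value in $F|_L$, multiplied by the powers of $a_0$ and $a_d$ that the degree and the isobaric weight require.

The space $\bC v+\fg v$ at $v=x^d+y^d$ is spanned by $x^d,x^{d-1}y,xy^{d-1},y^d$. So $L$ is transversal to the orbit. The roots of $v$ lie on a circle, so the stabilizer of $p$ in $\PGL_2$ is the dihedral group $D_d$. It acts on $L$ by $\tau$ and by $a_k\mapsto\zeta^ka_k$ with $\zeta^d=1$. By \eqref{eq-Luna}, restriction to $L$ gives
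\begin{equation}\label{eq-Fermat}
\widehat\cO_{Y,q}=\bC[[a_2,\dots,a_{d-2}]]^{D_d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-binary}.(i) for convex orders]
Since $d\ge7$, the indices $2,3,d-3,d-2$ are distinct. Given $(i,j)\in\bZ^2$, choose a monomial
\[
\mu=(a_2^{i_1}a_{d-2}^{i_2}a_3^{j_1}a_{d-3}^{j_2})^d,\qquad i_1-i_2=i,\quad j_1-j_2=j.
\]
The polynomial $\mu+\tau\mu$ is $D_d$-invariant. By \eqref{eq-Fermat}, it is approximated to any order by quotients $F/H$ of invariants with $H(v)\ne0$. So there is an invariant $F$ such that the lowest monomial of $F|_L$ is $\mu$ or $\tau\mu$. Writing $e_k$ for the unit vectors, its leading exponent $\alpha$ satisfies
\[
\pm(\alpha-\tau\alpha)=di(e_2-e_{d-2})+dj(e_3-e_{d-3})-\big((d-4)i+(d-6)j\big)(e_0-e_d).
\]
Here the last coefficient is determined by the isobaric weight. The vectors on the right form the required lattice $\Lambda$.
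\end{proof}

\subsection{Concave orders}

Write $f=a_0\prod_{i=1}^d(x+r_iy)$, so that $a_k/a_0$ is the $k$-th elementary symmetric function of the $r_i$. If $w$ is strictly concave, give $r_i$ the weight $\rho_i=w_i-w_{i-1}$. Then $\rho$ is generic and $\rho_1>\dots>\rho_d$. A form $F$ of degree $g$ has leading monomial $a^\alpha$ if and only if $F/a_0^g$ has leading monomial $r^m$, where
\begin{equation}\label{eq-roots}
m_i=\alpha_i+\dots+\alpha_d .
\end{equation}
The exponent $\tau\alpha$ corresponds to $m'$, where $m'_i=g-m_{d+1-i}$.

Let $\Gamma$ be a graph on $d$ vertices with nonnegative even edge weights $e_{ij}$, in which all vertices have weighted degree at most $g$. Then
\[
F_\Gamma=a_0^g\sum_{\pi\in S_d}\ \prod_{i<j}(r_{\pi(i)}-r_{\pi(j)})^{e_{ij}}
\]
is a seminvariant of degree $g$. It is an invariant if all vertex degrees equal $g$ (\cite{KR84}). A summand corresponds to an ordering of the vertices. Its leading term is $+r^m$, where $m_i$ is the total weight of the edges from the $i$-th vertex to later vertices. As all signs are positive, the leading monomial of $F_\Gamma/a_0^g$ is the largest of these monomials. If $\Gamma$ is regular of degree $g$, then reversing the ordering replaces $m$ by $m'$.

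\begin{proof}[Proof of Theorem \ref{thm-binary}.(i) for concave orders]
Put $k=\lfloor d/2\rfloor$. Take vertex sets $A=\{A_1,\dots,A_k\}$ and $B=\{B_1,\dots,B_k\}$, and one further vertex $c$ if $d$ is odd. Let $\Gamma_0$ be the complete multipartite graph with these parts. Give its edges between $A$ and $B$ the weight $2k-1$, and its edges at $c$ the weight $k$. Then $\Gamma_0$ is regular, say of degree $g_0$.

For any ordering of $\Gamma_0$ we have $0\le m_i\le g_0$ and $\sum m_i=dg_0/2$. Under these constraints, $\rho\cdot m$ is largest exactly when the first $k$ entries of $m$ equal $g_0$ and the last $k$ entries vanish. This says that the first $k$ vertices are pairwise nonadjacent, and so are the last $k$. Thus the maximizing orderings are the block orderings $(A,c,B)$ and $(B,c,A)$, with $c$ omitted if $d$ is even.

Let $s_j,t_j\in\bN$ for $2\le j\le k$. If $d$ is even, assume that
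\begin{equation}\label{eq-balance}
\sum_{j=2}^k\binom j2(t_j-s_j)=0 .
\end{equation}
For each $j$, take the complete graph on $A_1,\dots,A_j$ with weight $s_j$ and the complete graph on $B_1,\dots,B_j$ with weight $t_j$. Add all these graphs. We can then add rational weights, of either sign, on the edges of $\Gamma_0$ so that all vertex degrees become zero. For odd $d$ this is possible because $\Gamma_0$ is connected and not bipartite. For even $d$ it is connected and bipartite, and \eqref{eq-balance} is the only condition. Finally add $M\Gamma_0$ with $M\gg0$. We obtain a regular graph $\Gamma$ with nonnegative rational weights. A positive multiple of $\Gamma$ has even weights and defines an invariant.

For large $M$, every maximizing ordering of $\Gamma$ is a block ordering. Consider those of type $(A,c,B)$. Up to a constant independent of the ordering, $\rho\cdot m$ is a sum over the edges inside $A$ and inside $B$. An edge of weight one between positions $i<i'$ contributes $\rho_i$ if it lies in $B$, and $-\rho_{i'}$ if it lies in $A$. The contributions of all our complete graphs are therefore maximized simultaneously by
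\[
A_k,\dots,A_1,\ c,\ B_1,\dots,B_k .
\]
Let $m$ be the exponent of this ordering. The reverse ordering is optimal among those of type $(B,c,A)$, so the leading exponent is $m$ or $m'$. Hence $Q$ contains an element that corresponds under \eqref{eq-roots} to a nonzero multiple of $m-m'$.

The last $k$ entries of $m-m'$ are
\[
\sum_{j=2}^k(t_j-s_j)\,(j-1,j-2,\dots,1,0,\dots,0).
\]
They determine $m-m'$, because this vector is symmetric under $i\mapsto d+1-i$ and has sum zero. So $m-m'$ is an injective linear function of $(t_j-s_j)_j$. These differences range over a lattice of rank $k-1$ if $d$ is odd, and of rank $k-2$ if $d$ is even. The rank is at least two for $d\ge7$, which provides $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-binary}.(iii) for $d\ge5$]
Under \eqref{eq-roots}, the given order corresponds to the lexicographic order with $r_1\succ\dots\succ r_d$. Let $\Gamma_M$ be the wheel with a rim of length $d-1$, with weight $4M+2$ on the spokes and weight $2M(d-2)$ on the rim. The hub has degree $g=(4M+2)(d-1)$, and the other vertices have smaller degree. So a maximizing ordering starts with the hub.

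For a cycle of length $d-1$ with unit weights, the lexicographically largest exponent is $(2,\dots,2,0,\dots,0)$ or $(2,\dots,2,1,0,\dots,0)$. It has $\lfloor(d-1)/2\rfloor\ge2$ zeros. So the leading exponent of $F_{\Gamma_M}$ has the form $M\beta+\gamma$ with $\beta,\gamma$ independent of $M$. Here $\beta$ has degree $4(d-1)$ and corresponds to
\[
m=\big(4(d-1),\,4(d-2),\,\dots,\,0,\,0\big),\qquad\sum m_i=2d(d-1).
\]
In particular $\beta_0=\beta_{d-1}=\beta_d=0$ and $\beta_1=4$, and $\beta$ has the isobaric weight of an invariant.

If $P(\cS_d)$ were finitely generated, its cone would be closed and would contain $\beta$. A positive multiple of $\beta$ would then lie in $P(\cI_d)$. But $(\tau\beta)_0=(\tau\beta)_1=0$, so $a^{\tau\beta}\succ a^\beta$. This contradicts \eqref{eq-tau}.
\end{proof}

\appendix

\section{Binary forms of small degree}

We prove the remaining, positive statements of Theorem \ref{thm-binary}. The classical generators used below can be found in \cite{Ell13}. We also use the SAGBI criterion \cite[Corollary 11.5]{Stu96}: a finite set is a SAGBI basis of the algebra that it generates if a generating set of the binomial relations among its leading terms, evaluated on the set, subduces to zero.

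Below, \emph{revlex} is the reverse lexicographic order with $a_0\prec\dots\prec a_d$. For invariants, the opposite ordering of the variables is equivalent to it by means of $\tau$.

\medskip
\noindent\emph{Degree $d\le4$.}
The ring $\cI_d$ is covered by Lemma \ref{lem-dim2}. For revlex, $\ini(\cS_d)$ is generated by $a_0$ and the initial algebra of $\cS_d|_{a_0=0}$.

The ring $\cS_4$ is generated by elements $a_0,H,T,i,j$ of degree and isobaric weight $(1,0)$, $(2,2)$, $(3,3)$, $(2,4)$, $(3,6)$, and $T^2$ is a polynomial in the other four. Its restriction to $a_0=0$ is generated by $a_1^2,a_1^3,i,j$. With suitable normalizations, the discriminant is $\Delta=4i^3-j^2$, and
\begin{equation}\label{eq-quartic}
\ini(H)=a_1^2,\qquad\ini(i)=a_2^2,\qquad\ini(j)=a_2^3,\qquad\ini(\Delta)=a_1^2a_2^2a_3^2 .
\end{equation}
The relations among the leading terms of $a_1^2,a_1^3,i,j,\Delta$ are generated by two binomials, which evaluate to $0$ and to $\Delta$. So these five elements form a SAGBI basis of the restriction. For $d=3$ the same holds for $a_1^2$, $a_1^3$ and the discriminant, whose leading monomial is $a_1^2a_2^2$. For $d\le2$, Lemma \ref{lem-dim2} applies to $\cS_d$.

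\medskip
For $d=5,6$ it suffices to treat the Veronese subring $R\subset\cI_d$ of degrees divisible by $4$ and by $2$, respectively. These are polynomial rings
\[
R=\bC[J_4,J_8,J_{12}]\quad(d=5),\qquad R=\bC[J_2,J_4,J_6,J_{10}]\quad(d=6),
\]
where the subscript is the degree. The generator of lowest degree does not vanish at $x^d+y^d$.

\medskip
\noindent\emph{Degrees $5$ and $6$, revlex.}
An invariant vanishes on $\{a_0=a_1=0\}$ if and only if it is divisible by the discriminant. So $\ini(R)$ is generated by the leading monomial of the discriminant and by $\ini(\bar R)$, where $\bar R=R|_{a_0=a_1=0}$. For $d=5$ we may take $J_8$ to be the discriminant. Then $\bar R\cong\bC[J_4,J_{12}]$, and Lemma \ref{lem-dim2} applies.

For $d=6$, the elements of $\bar R$ are seminvariants of the quartic with coefficients $a_2,\dots,a_6$, whose degree is even and equal to their isobaric weight. In terms of the seminvariants of this quartic, this gives $\bar R\subset\bC[H,a_2^2i,a_2^3j]$. The Hilbert series agree, so equality holds. By \eqref{eq-quartic}, the elements $H$, $a_2^2i$, $a_2^3j$, $a_2^6\Delta$ have leading monomials
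\[
a_3^2,\qquad(a_2a_4)^2,\qquad(a_2a_4)^3,\qquad a_2^6(a_3a_4a_5)^2 .
\]
There is one binomial relation, and it evaluates to $a_2^6\Delta$. So these elements form a SAGBI basis of $\bar R$.

\medskip
\noindent\emph{Degrees $5$ and $6$, any convex order.}
Choose a generic weight that agrees with the order in degrees at most $24$. By Lemma \ref{lem-weight}, it suffices to find a SAGBI basis for this weight in those degrees. We use the slice $L$ and the values $u_k$ of Section \ref{sec-convex}, and write $\nu$ for the resulting valuation.

For $d=6$, the ring \eqref{eq-Fermat} is $\bC[[U,W,Z]]$ with $U=a_2a_4$, $W=a_3^2$ and $Z=a_2^3+a_4^3$. The strict concavity of $u$ gives
\[
u_2+u_4<2u_3<3\min(u_2,u_4)<2(u_2+u_4),
\]
that is, $\nu(U)<\nu(W)<\nu(Z)<2\nu(U)$. After subtracting multiples of powers of $J_2$ from the other generators, the functions $J_4/J_2^2$, $J_6/J_2^3$, $J_{10}/J_2^5$ form a regular system of parameters. Their linear parts in $U,W,Z$ are independent. By Gaussian elimination in order of increasing degree, we can change the generators so that the lowest terms of these functions are $U,W,Z$ in some order. Then the four generators of $R$ have algebraically independent leading monomials, so they form a SAGBI basis.

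For $d=5$, the ring \eqref{eq-Fermat} is $\bC[[U,Z]]$ with $U=a_2a_3$ and $Z=a_2^5+a_3^5$. Concavity gives $2/3<u_2/u_3<3/2$, and hence
\[
2\nu(U)<\nu(Z)<3\nu(U).
\]
As before, we can arrange that $J_8/J_4^2$ and $J_{12}/J_4^3$ are regular parameters and that only one of them contains the term $U$. Call this one $\xi$ and the other $\eta$. Then $\eta$ contains the term $Z$, and its lowest term is $Z$ or $U^2$. In the first case $J_4,J_8,J_{12}$ have independent leading monomials. In the second case $\eta-c\xi^2$ has lowest term $Z$ for a suitable constant $c$. Clearing its denominator gives an invariant $J$ of degree $16$ or $24$. The leading terms of $J_4,J_8,J_{12},J$ satisfy one binomial relation, which evaluates to $J$. In both cases we obtain a finite SAGBI basis. This completes the proof of Theorem \ref{thm-binary}.

\end{document}
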